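\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Generic Galois Extensions over Dedekind Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group and $\Lambda$ a Dedekind domain. We prove that there is
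a $G$ Galois extension of a localized polynomial ring over $\Lambda$ which is
generic for all semilocal $\Lambda$ algebras if and only if $G$ has a generic
extension over every residue field of $\Lambda$, the fraction field included.
Mixed characteristic therefore contributes no obstruction of its own. For
example, an abelian group has a generic extension over $\Z$ exactly when it has
no element of order $8$.

For a $p$ group the semilocal hypothesis can be dropped, and only characteristic
zero matters. We show that such a $G$ has a generic extension over $\Q$ if and
only if $G$ Galois extensions lift from $R/I$ to $R$ for every commutative ring
$R$ with $1+pR\subset R^*$ and every ideal $I$. These results extend Saltman's
mixed characteristic theorems for cyclic groups of order $p$, and of order $p^n$
with $p$ odd, to all groups for which conclusions of this strength can hold.
\end{abstract}

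\section*{Introduction}

Artin--Schreier theory describes the cyclic extensions of degree $p$ in
characteristic $p$ by one equation whose parameter is unconstrained. In
consequence these extensions lift along every surjection of rings of
characteristic $p$, and the same is true for any $p$ group \cite{S1}. Generic
Galois extensions \cite{S2} are the substitute for this equation in other
settings. Given a base ring $\Lambda$ and a finite group $G$, we call a $G$
Galois extension $T$ of a ring $\Lambda[u_1,\ldots,u_m][1/f]$ \emph{generic} for
a class of $\Lambda$ algebras if every $G$ Galois extension of an algebra $R$ in
the class is isomorphic to $T\otimes_\phi R$ for some $\Lambda$ algebra map
$\phi:\Lambda[u][1/f]\to R$. Over an infinite field $\kappa$ there is an
extension generic for fields if and only if the invariant field
$\kappa(G)=\kappa(x_g : g\in G)^G$ is retract rational over $\kappa$
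\cite{S2,S3}.

In \cite{S4} Saltman constructed, for the cyclic group of order $p$, an extension
over $\Z$ generic for all semilocal rings, and raised the question of other
groups. In \cite{S5} he proved that, for odd $p$, cyclic extensions of degree
$p^n$ lift from $R/pR$ to $R$ whenever $1+pR\subset R^*$. Over a discrete
valuation ring containing the $p^n$ roots of one, cyclic extensions of degree
$p^n$ are also described by the theory of Sekiguchi and Suwa (see \cite{MRT}).
These constructions all start from Kummer theory and are tied to cyclic groups.

Here we treat arbitrary groups. Let $\Lambda$ be a Dedekind domain with fraction
field $K$. Theorem~\ref{thm:main} says that an extension generic for semilocal
$\Lambda$ algebras exists if and only if $\kappa(G)$ is retract rational for
$\kappa=K$ and for every field $\kappa=\Lambda/\fp$. Theorem~\ref{thm:pgroup}
concerns a $p$ group, with $p$ neither zero nor a unit in $\Lambda$. It says that
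$K(G)$ is retract rational if and only if there is an extension with $f\equiv 1$
modulo $p$ which is generic for all $\Lambda$ algebras with $1+pR\subset R^*$.
Over such algebras the parameters are unconstrained, as in Artin--Schreier
theory, so extensions lift modulo every ideal. Thus the cyclic group in the
theorem quoted from \cite{S5} can be replaced by any $p$ group with a generic
extension over $\Q$, and $pR$ by any ideal.

The proofs use no roots of one. They are arguments about a smooth affine scheme
with retract rational fibers, and Galois extensions appear only in section three.
The closest earlier work on this side is by Banecki \cite{B}, who showed that a
smooth retract rational variety over an infinite field is, near each rational
point, a retract of an open subset of affine space. Section one extends his
theorem to finite sets of points and to a Dedekind base with arbitrary residue
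fields. The idea of correcting an approximate point with a rational retraction,
and descending the result along a flat map (Lemmas~\ref{lem:correct}
and~\ref{lem:descend}), is taken from his proof. In place of his generic
projections we pass to a relative curve, a familiar device from purity theorems
such as \cite{OP}, and change its coordinate by means of Zariski's main theorem.
Section two uses an arithmetic form of Gromov's composed sprays \cite{Gr}; compare
Kusakabe's construction of surjections from affine space \cite{Ku}. For the
relation between retract rationality over a ring and lifting of points, see also
\cite{GS}.

Our extensions come with no explicit polynomial. We also do not decide whether
retract rationality of $K(G)$ forces that of $\kappa(G)$ for the other residue
fields.

All rings are commutative, and $\rad R$ is the Jacobson radical, so that
$1+pR\subset R^*$ means $p\in\rad R$. Throughout, $\Lambda$ is a Dedekind domain,
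possibly a field, and its fraction field $K$ counts among its residue fields. The
facts labelled (A1) to (A4) are in the appendix.

\section{Denominators}

Let $x=(x_1,\ldots,x_N)$, let $\cO=\Lambda[x]/\cI$, and assume that $X=\Spec\cO$
is smooth over $\Lambda$ with all fibers geometrically integral. Then $\cO$ is a
domain. For a $\Lambda$ algebra $R$ we view $X(R)$ as a subset of $R^N$, and we
read congruences between points coordinatewise. If $R$ is an $\cO$ algebra, the
image of $x$ is the \emph{tautological point} of $X(R)$.

Call $Q\in\Lambda[x]\setminus\cI$ a \emph{denominator} if there is an
$F\in\Lambda[x]^N$ such that
\[
r=F/Q\in X(\Lambda[x][1/Q])\qquad\text{and}\qquad F\equiv Qx \pmod{\cI}.
\]
In other words $r$ is a rational retraction of $\A^N$ onto $X$. Whenever a
denominator $Q$ is given, $F$ and $r$ have this meaning. By putting the
coordinates of a point over a common denominator we get the following
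reformulation.

\begin{quote}
$(*)$ Let $P$ be the localization of $\Lambda[x]$ at a multiplicative set
disjoint from $\cI$. This set contains a denominator if and only if the
tautological point of $X(P/\cI P)$ lifts to $X(P)$.
\end{quote}

A variety over a field, or its function field, is \emph{retract rational} if some
dense open subset is a retract of an open subset of an affine space $\A^m$. When
$\Lambda$ is a field this holds for $X$ if and only if $X$ has a denominator,
because a rational map from $X$ to $\A^m$ extends to $\A^N$. In general, clearing
constants shows that $X$ has a denominator if and only if $X_K$ is retract
rational.

A retraction turns sufficiently good approximate points into true ones.

\begin{lemma}\label{lem:correct}
Let $Q$ be a denominator, $R$ a $\Lambda$ algebra, $I\subset R$ an ideal and
$a\in R^N$. Suppose $Q(a)$ is a nonzerodivisor and $g(a)\in Q(a)I$ for all
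$g\in\cI$. Then $r(a)\in X(R)$ and $r(a)\equiv a\pmod I$.
\end{lemma}

\begin{proof}
The coordinates of $F-Qx$ are in $\cI$, so $F(a)=Q(a)(a+b)$ for some $b$ with
coordinates in $I$. Thus $r(a)=a+b$. This point satisfies the equations of $X$ in
$R[1/Q(a)]$, which contains $R$.
\end{proof}

\begin{lemma}\label{lem:descend}
Let $Q$ be a denominator, $P\to E$ a faithfully flat map of $\Lambda$ algebras,
$I\subset\rad E$ an ideal and $\xi\in X(E)$. Suppose $Q(\xi)$ is a nonzerodivisor
and $P\to E/Q(\xi)I$ is onto. Then some point of $X(P)$ is congruent to $\xi$
modulo $I$.
\end{lemma}

\begin{proof}
View $P$ as a subring of $E$ and choose $a\in P^N$ with $a\equiv\xi$ modulo
$Q(\xi)I$. Then $Q(a)\in Q(\xi)(1+I)$ is a unit multiple of $Q(\xi)$. By
Lemma~\ref{lem:correct}, $r(a)$ is in $X(E)$ and is congruent to $\xi$ modulo
$I$. The coordinates of $F(a)$ lie in $Q(a)E\cap P=Q(a)P$, so $r(a)\in P^N$.
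\end{proof}

Points of $X$ always lift to an \'etale neighborhood, by (A2). The difficulty is
to obtain the surjectivity in Lemma~\ref{lem:descend}, and we do so on a relative
line. Let $A$ be a noetherian $\Lambda$ algebra, $J\subset\rad A$ an ideal, and
$\fn\subset A[t]$ an ideal containing $J$. Let $E_1$ be an \'etale $A[t]$ algebra
with $E_1/\fn E_1=A[t]/\fn$. Put
\[
P=(1+\fn)^{-1}A[t],\qquad E=(1+\fn E_1)^{-1}E_1,
\]
so that $\fn P\subset\rad P$ and $\fn E\subset\rad E$. Let $\iota:P\to E$ be the
natural map.

\begin{lemma}\label{lem:move}
Let $\fd\subset E$ be an ideal such that $E/(\fd+JE)$ is finite over $A$ and is
generated as an $A$ algebra by $t$. Then there is a faithfully flat $A$ algebra
map $\phi:P\to E$, congruent to $\iota$ modulo $JE$, which induces a surjection
$P\to E/\fd$.
\end{lemma}

\begin{proof}
By (A4) there is a $t'\in t+JE$ such that $t\mapsto t'$ maps
$(1+JA[t])^{-1}A[t]$ onto $E/\fd$. This substitution takes $1+\fn$ into
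$1+\fn E$, so it defines $\phi:P\to E$. Both rings are flat over $A$, every
maximal ideal of $E$ contains $J$, and modulo $J$ the map $\phi$ equals the flat
map $\iota$. Hence $\phi$ is flat by (A3). It induces an isomorphism
$P/\fn P\to E/\fn E$, so every maximal ideal of $P$ is contracted from $E$.
\end{proof}

We apply this twice, first with $\fn=(J,t)$ and then with $\fn=JA[t]$.

\begin{proposition}\label{prop:semilocal}
Let $A$ be a noetherian semilocal $\Lambda$ algebra and $I\subset\rad A$ an
ideal. Suppose there is a denominator $Q$ which is not identically zero on
$X_{A/\fm}$ for any maximal ideal $\fm$. Then $X(A)\to X(A/I)$ is onto.
\end{proposition}

\begin{proof}
Let $J=\rad A$ and $y\in X(A/I)$. For each $k=A/\fm$, the completed local ring of
$X_k$ at the image of $y$ is $k[[u_1,\ldots,u_d]]$, and $Q$ is nonzero in it. Let
$u^\alpha$ be the lexicographically least monomial occurring in $Q$. If we
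substitute $u_j=t^{m^{d-j}}$ with $m>|\alpha|$, every other monomial of $Q$
acquires a larger degree than $u^\alpha$ does. So we obtain an arc
$\gamma_k\in X(k[[t]])$ through the image of $y$ with $Q(\gamma_k)\ne0$. Fix $n$
such that no $Q(\gamma_k)$ is divisible by $t^n$.

By (A1), $y$ and the arcs define a point of $X$ over
$A[t]/((I,t)\cap(J,t^n))$. By (A2) it lifts to $\xi\in X(E_1)$, where $E_1$ is
\'etale over $A[t]$ and has the same quotient by this ideal. Form $P$ and $E$
with $\fn=(J,t)$. The ring $E/JE$ is a product of discrete valuation rings with
completions $k[[t]]$, and $Q(\xi)$ is nonzero in each factor. By (A3), $Q(\xi)$
is a nonzerodivisor of $E$.

Set $I'=(I,t)E$, so that $E/I'=A/I$ and $\xi$ reduces to $y$. For
$\fd=Q(\xi)I'$, the ring $E/(\fd+JE)$ is a product of rings $k[t]/(t^{n_k})$, one
for each maximal ideal of $A$. Lemmas~\ref{lem:move} and~\ref{lem:descend} give
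$\phi:P\to E$ and $y'\in X(P)$ with $\phi(y')\equiv\xi$ modulo $I'$. The
composite of $\phi$ with $E\to A/I$ sends $t$ to the class of some $b\in J$. Then
$t\mapsto b$ defines an $A$ algebra map $P\to A$, and the image of $y'$ under it
lifts $y$.
\end{proof}

\begin{proposition}\label{prop:monic}
Let $A$ be a noetherian $\Lambda$ algebra, $J\subset\rad A$ an ideal and
$\bar A=A/J$. Let $\gamma\in X(\bar A[t])$, and suppose $\bar A[t]/(Q(\gamma))$
is finite over $\bar A$ for some denominator $Q$. Then $\gamma$ lifts to a point
of $X$ over $(1+JA[t])^{-1}A[t]$.
\end{proposition}

\begin{proof}
Take $\fn=JA[t]$, use (A2) to lift $\gamma$ to $\xi\in X(E_1)$, and form $P$ and
$E$. The finiteness hypothesis shows that $Q(\gamma)$ is a nonzero polynomial
over the residue field of each prime of $\bar A$. By (A3), $q=Q(\xi)$ is a
nonzerodivisor of $E$. Lemma~\ref{lem:move} with $\fd=qE$ gives $\phi$ such that
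$E=\phi(P)+qE$. Multiplying by $J$ we get $JE\subset\phi(P)+qJE$. Since also
$E=\phi(P)+JE$, it follows that $E=\phi(P)+qJE$. Now apply
Lemma~\ref{lem:descend} with $I=JE$, and recall that $\phi$ is the identity of
$\bar A[t]$ modulo $J$.
\end{proof}

A denominator coming from $X_K$ may vanish on an entire closed fiber. We next use
the retraction of that fiber to repair this.

\begin{theorem}\label{thm:finite}
Suppose every fiber of $X$ over $\Lambda$ is retract rational.
\begin{enumerate}
\item[(a)] For each finite set $\Sigma\subset X$ there is a denominator which
vanishes at no point of $\Sigma$.
\item[(b)] If $R$ is a semilocal $\Lambda$ algebra and $I\subset\rad R$ is an
ideal, then $X(R)\to X(R/I)$ is onto.
\end{enumerate}
\end{theorem}

\begin{proof}
We first find a denominator that is not identically zero on any fiber meeting
$\Sigma$. Start with any denominator $Q$. It is nonzero on $X_K$. Let
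$\fp_1,\ldots,\fp_n$ be the nonzero primes of $\Lambda$ below points of $\Sigma$.
We may assume $n>0$, and we write $\fc$ for their product. Let $P$ be the
semilocalization of $\Lambda[x]$ at the primes $\cI+\fp_i\Lambda[x]$, so that
$\cI P\subset\rad P$.

The maximal ideals of the noetherian domain $P/\cI P$ are generated by the
$\fp_i$. They are locally principal, so this ring is Dedekind, and in it $Q$
divides some nonzero $\pi\in\fc$. That is,
\[
\pi s-QH\in\cI
\]
for some $s,H\in\Lambda[x]$ with $s\in P^*$. Note that $\pi P$ and $\fc P$ have
the same radical, since elements of $\Lambda$ outside all the $\fp_i$ are units
of $P$.

The ring $P/\fc P$ is the product of the local rings of the spaces
$\A^N_{\Lambda/\fp_i}$ at the generic points of the fibers $X_{\Lambda/\fp_i}$.
By $(*)$ for these fibers, there is a point of $X(P/\fc P)$ which is tautological
modulo $\cI$. Glue it by (A1) to the tautological point of $X(P/\cI P)$. The
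ideal $\fc P\cap\cI P$ is nilpotent modulo $\pi\cI P$, so by smoothness the glued
point lifts to $P/\pi\cI P$. Thus we have $a\in P^N$ with
\[
a\equiv x\pmod{\cI P},\qquad g(a)\in\pi\cI P\quad\text{for all }g\in\cI.
\]
Taking $g=\pi s-QH$ shows that $Q(a)H(a)\in\pi(s(a)+\cI P)\subset\pi P^*$. Hence
$Q(a)$ is nonzero and divides $\pi$. By Lemma~\ref{lem:correct}, $r(a)\in X(P)$
lifts the tautological point. Now $(*)$ gives the denominator we wanted.

Next let $A$ be the semilocalization of $\Lambda[x]$ at $\Sigma$. With the new
denominator, Proposition~\ref{prop:semilocal} applies to $A$ and $I=\cI A$. So
the tautological point lifts to $X(A)$, and (a) follows from $(*)$.

For (b), let $y\in X(R/I)$. By (a) there is a denominator $Q$ with $Q(y)$ a unit.
If $a\in R^N$ is any lift of $y$, then $Q(a)\in R^*$ and $r(a)$ lifts $y$.
\end{proof}

\section{Moving points}

The denominator in Theorem~\ref{thm:finite} depends on $\Sigma$, whereas a
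generic extension must serve all semilocal rings at once. To combine several
denominators, we convert each into a way of moving points of $X$ that is defined
even where the denominator vanishes.

Fix a nonzero $\pi\in\Lambda$. In the applications $\pi$ is $1$ or $p$. Let $Q$
be a denominator and $v$ a vector of $N$ new variables. By Taylor expansion,
\[
Q(x+\pi Q(x)v)=Q(x)(1+\pi w(x,v))
\]
with $w\in\Lambda[x,v]$ and $w(x,0)=0$. Over the domain $\cO[v][1/(1+\pi w)]$,
Lemma~\ref{lem:correct} applies to $x+\pi Q(x)v$ and the ideal
$(\pi v_1,\ldots,\pi v_N)$. Call the resulting point $\sigma_Q$. By
specialization we get $\sigma_Q(y,v)\in X(R)$ whenever $y\in X(R)$, $v\in R^N$
and $1+\pi w(y,v)\in R^*$. With $a=y+\pi Q(y)v$, it satisfies
\begin{equation}\label{eq:spray}
Q(a)\,\sigma_Q(y,v)=F(a),\qquad \sigma_Q(y,0)=y,\qquad
\sigma_Q(y,v)\equiv y\pmod\pi.
\end{equation}

Say that $y'\in X(R)$ is a \emph{$Q$ neighbor} of $y\in X(R)$ if $y'\equiv y$
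modulo $\pi Q(y)$ and $Q(y')\in Q(y)R^*$. When $R$ is a domain, every $Q$
neighbor has the form $\sigma_Q(y,v)$. Indeed, if $Q(y)=0$ then $y'=y$ and we
take $v=0$. Otherwise write $y'=y+\pi Q(y)v$. Then $1+\pi w(y,v)=Q(y')/Q(y)$ is a
unit, and we can cancel $Q(y')$ from $Q(y')\sigma_Q(y,v)=F(y')=Q(y')y'$.

\begin{theorem}\label{thm:connect}
Suppose every fiber of $X$ is retract rational. Then there are variables
$v=(v_1,\ldots,v_M)$, an element $h\in1+\pi\cO[v]$, and a point
$\Phi\in X(\cO[v][1/h])$, with $h(x,0)=1$ and $\Phi(x,0)=x$, having the following
property. If the $\Lambda$ algebra $R$ is a semilocal domain and $y,z\in X(R)$
are congruent modulo $\pi$, then there is a $v\in R^M$ with $h(y,v)\in R^*$ and
$\Phi(y,v)=z$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:finite}(a), the open sets $\{Q\ne0\}\times\{Q\ne0\}$ cover
$X\times_\Lambda X$ as $Q$ runs over the denominators. Choose $Q_1,\ldots,Q_n$
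giving a finite subcover. Define $\Phi$ by applying
$\sigma_{Q_1},\ldots,\sigma_{Q_n}$ in turn, and then the same list again, with
fresh variables at each of the $2n$ steps. Each step inverts one element, which
is congruent to $1$ modulo $\pi$ and equals $1$ at $v=0$. So $\Phi$ is defined
over a ring of the stated form. It remains to join $y$ to $z$ by a corresponding
chain of neighbors.

The first $n$ steps deal with the residue fields. Set $y_0=y$. Given $y_{i-1}$,
put $q=Q_i(y_{i-1})$. The ideal $\pi q^2R$ and the maximal ideals not containing
$\pi q$ are pairwise comaximal, and their intersection lies in $\rad R$. By
Theorem~\ref{thm:finite}(b) we can choose $y_i\in X(R)$ with $y_i\equiv y_{i-1}$
modulo $\pi q^2$ and such that, modulo each maximal ideal $\fm$ not containing
$\pi q$,
\[
y_i\equiv z\ \text{ if } Q_i(z)\notin\fm,\qquad
y_i\equiv y_{i-1}\ \text{ if } Q_i(z)\in\fm.
\]
Then $Q_i(y_i)=q(1+\pi qc)$ for some $c\in R$. The second factor lies in no
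maximal ideal containing $\pi q$. It lies in none of the others, because
$Q_i(y_i)$ does not. Hence $y_i$ is a $Q_i$ neighbor of $y_{i-1}$.

Modulo a given maximal ideal $\fm$, each step either fixes the point or moves it
to $z$. If $\pi\in\fm$ the point equals $z$ from the start. If not, it equals $z$
after a step $i$ with $Q_i(y)Q_i(z)\notin\fm$, and such a step exists. Therefore
$y_n\equiv z$ modulo $I=\pi R\cap\rad R$.

For the last $n$ steps put $\fa_i=(Q_{i+1}(z),\ldots,Q_n(z))$, so that $\fa_0=R$
and $\fa_n=0$. Starting from $z_0=y_n$, we construct points $z_i\equiv z$ modulo
$\fa_iI$. Given $z_{i-1}$, put $q=Q_i(z_{i-1})$. As $q\equiv Q_i(z)$ modulo
$\fa_{i-1}I$, Nakayama's lemma gives $\fa_{i-1}=qR+\fa_i$. Thus $z_{i-1}$ and $z$
agree modulo $qI+\fa_iI$. By (A1) and Theorem~\ref{thm:finite}(b), some
$z_i\in X(R)$ is congruent to $z_{i-1}$ modulo $qI$ and to $z$ modulo $\fa_iI$.
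Since $I\subset\pi R$ and $Q_i(z_i)\in q(1+I)$, it is a $Q_i$ neighbor of
$z_{i-1}$. Finally $z_n=z$.
\end{proof}

The same maps allow us to go beyond semilocal rings, provided that $X$ is a
retract of the whole affine space modulo $\pi$.

\begin{theorem}\label{thm:one}
Let $\pi\in\Lambda$ be neither zero nor a unit. Suppose that $X_K$ is retract
rational, and that the tautological point of $X(\cO/\pi\cO)$ lifts to a point
$\gamma\in X((\Lambda/\pi\Lambda)[x])$. Then there is a denominator in
$1+\pi\Lambda[x]$.
\end{theorem}

\begin{proof}
Let $P=(1+\pi\Lambda[x])^{-1}\Lambda[x]$ and $R=P/\cI P$. Then $R$ is a
noetherian domain and $0\ne\pi\in\rad R$. Call a point of $X(R)$ liftable if it
comes from $X(P)$. By $(*)$ we must show that the tautological point $z$ is
liftable.

Replacing $\Lambda$ by $(1+\pi\Lambda)^{-1}\Lambda$ changes neither $P$ nor $R$.
So we may assume that $\Lambda$ has finitely many maximal ideals, all containing
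$\pi$. The existence of $\gamma$ makes the closed fibers retract rational, and so
Theorem~\ref{thm:finite} is available.

We begin by lifting $\gamma$. Choose a denominator $Q$ which is nonzero on every
closed fiber. Since $\gamma$ restricts to the identity on such a fiber,
$Q(\gamma)$ is nonzero in $(\Lambda/\fp)[x]$ for each maximal $\fp$. Change
variables by $x_N=t$ and $x_i=u_i+t^{m^i}$ for $i<N$. For large $m$, the leading
coefficient in $t$ of each of these polynomials is a nonzero constant. Thus
$(\Lambda/\pi\Lambda)[u,t]/(Q(\gamma))$ is finite over $(\Lambda/\pi\Lambda)[u]$,
since this holds modulo the nilpotent radical of $\Lambda/\pi\Lambda$. Take
$A=(1+\pi\Lambda[u])^{-1}\Lambda[u]$ and $J=\pi A$, so that
$(1+JA[t])^{-1}A[t]=P$. By Proposition~\ref{prop:monic}, $\gamma$ lifts to
$X(P)$. In particular there is a liftable point congruent to $z$ modulo $\pi$.

We claim that for every ideal $\fa\subset R$ there is a liftable point congruent
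to $z$ modulo $\pi\fa$. The case $\fa=0$ is the theorem, and the case $\fa=R$ has
just been proved. By noetherian induction, assume that $\fa$ is proper and that
the claim holds for all larger ideals.

By Theorem~\ref{thm:finite}(a), choose a new denominator $Q$ with $Q(z)$ outside
the associated primes of $R/\fa$. Then $\fb=\fa+Q(z)R$ is larger than $\fa$, so
there is a liftable $y\equiv z$ modulo $\pi\fb$. Put $q=Q(y)$. Nakayama's lemma
gives $\fb=\fa+qR$. It follows that $q$ is a nonzerodivisor on $R/\fa$, and that
there is a $v\in R^N$ with
\[
a=y+\pi qv\equiv z\pmod{\pi\fa}.
\]
Because $\pi\in\rad P$, the map $\sigma_Q$ is defined on all of $X(P)\times P^N$.
Hence $y'=\sigma_Q(y,v)$ is liftable. By \eqref{eq:spray} we have $y'=z+\pi d$
for some $d\in R^N$, and
\[
Q(a)y'=F(a)\equiv F(z)=Q(z)z\equiv Q(a)z\pmod{\pi\fa}.
\]
As $Q(a)$ is a unit multiple of $q$, the coordinates of $\pi qd$ lie in $\pi\fa$.
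Cancelling $\pi$, and then $q$ modulo $\fa$, we see that those of $d$ lie in
$\fa$. So $y'\equiv z$ modulo $\pi\fa$.
\end{proof}

\section{The generic extensions}

Let $G$ be a nontrivial finite group. We parametrize $G$ Galois extensions by
normal bases, as in \cite[Ch.~VI]{Se}. Call $\theta$ a \emph{normal element} of a
$G$ Galois extension $S/R$ if it has trace $1$ and its conjugates form a basis.
The basis condition says that $\det(gg'(\theta))_{g,g'\in G}$ is a unit of $S$.
Let $G$ act on
\[
B=\Lambda[\theta_g : g\in G][1/\det(\theta_{gg'})]\Big/
\Big(\sum_g\theta_g-1\Big)
\]
by $g(\theta_{g'})=\theta_{gg'}$. The action is free on geometric points, since a
nontrivial stabilizer would make two rows of the matrix equal. So $B$ is $G$
Galois over $\cO=B^G$. As $\Spec B$ is open in an affine space and meets every
fiber, $X=\Spec\cO$ is smooth with geometrically integral fibers of dimension
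$|G|-1$.

Specializing $(B,\theta_1)$ identifies $X(R)$ with the set of isomorphism classes
of $G$ Galois extensions of $R$ equipped with a normal element. The split
extension, with a primitive idempotent, is a point of $X(\Lambda)$. We embed $X$
in $\A^N$ so that this point is the origin. The next lemma collects the standard
facts we need about $X$.

\begin{lemma}\label{lem:normal}
Let $R$ be a $\Lambda$ algebra, $I\subset R$ an ideal, and $\kappa$ a residue
field of $\Lambda$.
\begin{enumerate}
\item[(a)] Suppose either that $R$ is semilocal and $I\subset\rad R$, or that $G$
is a $p$ group and $p\in\rad R$. Then every $G$ Galois $S/R$ has a normal
element, and every normal element of $S/IS$ lifts to one of $S$.
\item[(b)] If $G$ is a $p$ group and $pR=0$, then $X(R)\to X(R/I)$ is onto.
\item[(c)] The extension $\kappa(G)/\kappa$ is retract rational if and only if
$X_\kappa$ is, and if and only if $X_{\kappa(t)}$ is retract rational over
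$\kappa(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the first case, use the normal basis theorem modulo $\rad R$. Any lift of
a normal basis generator is again one, by Nakayama's lemma, and we can divide it
by its trace. In the second case, the matrix of multiplication by an element of a
$p$ group algebra in characteristic $p$ can be made triangular, with the
augmentation on the diagonal. So
$\det(\theta_{gg'})\equiv\pm(\sum\theta_g)^{|G|}$ modulo $p$, and every element
of trace $1$ is normal. A Galois extension contains some $\theta_0$ of trace $1$.
If $\theta$ has trace $1+c$ with $c\in I$, then $\theta-c\theta_0$ has trace $1$.

(b) By (a) it suffices to lift the extension. This is due to Saltman \cite{S1},
and we recall the reason. Let $C\subset G$ be central of order $p$. By induction
the associated $G/C$ extension lifts to $R$. The lift comes from a $G$ extension
because $H^2_{\text{\'et}}(R,C)=0$. Modulo $I$, this $G$ extension differs from
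the given one by a class in $H^1_{\text{\'et}}(R/I,C)$, and that class lifts by
Artin--Schreier theory.

(c) Setting $\theta_g=x_g/\sum_{g'}x_{g'}$ shows that $\kappa(G)$ is the function
field of $X_\kappa\times\A^1$. If $X_\kappa$ is retract rational, so are
$X_\kappa\times\A^1$ and $X_{\kappa(t)}$. Conversely, retract rationality of
either of these gives a point $F(x,t)/Q(x,t)$ of $X$ with $Q\ne0$ and $F=Qx$ on
$X_\kappa\times\A^1$. Since $\cO\otimes\kappa$ is an infinite domain, there is a
$\tau\in\kappa[x]$ with $Q(x,\tau(x))$ nonzero on $X_\kappa$. This polynomial is
a denominator for $X_\kappa$.
\end{proof}

We can now prove the two main results.

\begin{theorem}\label{thm:main}
For a finite group $G$ and a Dedekind domain $\Lambda$, the following are
equivalent.
\begin{enumerate}
\item[(1)] $\kappa(G)$ is retract rational over $\kappa$ for every residue field
$\kappa$ of $\Lambda$, including $K$.
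\item[(2)] Some $G$ Galois extension of a ring $\Lambda[u_1,\ldots,u_m][1/f]$ is
generic for all semilocal $\Lambda$ algebras.
\item[(3)] For every semilocal $\Lambda$ algebra $R$ and every ideal $I$, each
$G$ Galois extension of $R/I$ lifts to $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemma~\ref{lem:normal}(c), Theorem~\ref{thm:connect} applies with
$\pi=1$. Put $f=h(0,v)$, and let $T$ be the extension of $\Lambda[v][1/f]$
defined by the point $\Phi(0,v)$. By Lemma~\ref{lem:normal}(a), a $G$ Galois
extension of a semilocal $R$ is given by a map $\cO\to R$. This map factors
through the semilocalization $R'$ of $\cO$ at the preimages of the maximal ideals
of $R$. Since $R'$ is a semilocal domain, its tautological point is a
specialization of $\Phi(0,v)$. So the given extension is a specialization of $T$,
proving (2).

Assume (2). An extension of $R/I$ is given by values of $u$ in $R/I$ at which $f$
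is a unit. For each maximal ideal $\fm$ not containing $I$, the split extension
of $R/\fm$ supplies values in $R/\fm$ at which $f\ne0$. By the Chinese remainder
theorem all these values have a common lift to $R$, and $f$ is a unit there. This
proves (3).

Assume (3), and let $P$ be the local ring of $\A^N_\kappa$ at the generic point
of $X_\kappa$. By (3) and Lemma~\ref{lem:normal}(a), the tautological point over
the residue field of $P$ lifts to $X(P)$. Now (1) follows from $(*)$ and
Lemma~\ref{lem:normal}(c).
\end{proof}

Applying the theorem to the fields $\kappa$ themselves, finite or not, we see
that (1) says precisely that $G$ has a generic extension over each residue field.

\begin{theorem}\label{thm:pgroup}
Let $G$ be a $p$ group, and $\Lambda$ a Dedekind domain in which $p$ is neither
zero nor a unit. The following are equivalent.
\begin{enumerate}
\item[(1)] $K(G)$ is retract rational over $K$.
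\item[(2)] Some $G$ Galois extension of a ring $\Lambda[u_1,\ldots,u_m][1/f]$,
with $f\equiv1$ modulo $p$, is generic for all $\Lambda$ algebras $R$ with
$1+pR\subset R^*$.
\item[(3)] For every $\Lambda$ algebra $R$ with $1+pR\subset R^*$ and every ideal
$I$, each $G$ Galois extension of $R/I$ lifts to $R$.
\end{enumerate}
If $\kappa(G)$ is retract rational for all residue fields $\kappa$ of
characteristic other than $p$, then the extension in (2) can be chosen to be
generic for all semilocal $\Lambda$ algebras as well.
\end{theorem}

\begin{proof}
Assume (1). By parts (b) and (c) of Lemma~\ref{lem:normal},
Theorem~\ref{thm:one} gives a denominator $Q\equiv1$ modulo $p$. Take the
extension of $\Lambda[x][1/Q]$ defined by $r$. If $p\in\rad R$, then any
extension of $R$ is given by some $z\in X(R)$, and we have $Q(z)\in R^*$ and
$r(z)=z$. This proves (2). Next, (2) implies (3) because $f$ is a unit at every
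point of $R^m$. If (3) holds, apply it and Lemma~\ref{lem:normal}(a) to
$P=(1+p\Lambda[x])^{-1}\Lambda[x]$ and the ideal $\cI P$. By $(*)$ there is a
denominator, and (1) follows.

Under the final hypothesis all fibers of $X$ are retract rational, those of
characteristic $p$ by Lemma~\ref{lem:normal}(b). Take $\Phi$ from
Theorem~\ref{thm:connect} with $\pi=p$. Let $Q\equiv1$ be as above and put
$c=Q(0)$, a nonzero element of $1+p\Lambda$. Since the origin is on $X$, we have
$F(0)=0$. Hence $F(cx)/c$ and $Q'(x)=Q(cx)/c$ have coefficients in $\Lambda$,
with $Q'(0)=1$ and $Q'\equiv1$ modulo $p$. So $\beta(x)=r(cx)$ is a point of $X$
over $\Lambda[x][1/Q']$, and
\[
\Psi(x,v)=\Phi(\beta(x),v)
\]
is a point over $\Lambda[x,v][1/f]$, where $f\equiv1$ modulo $p$ is the product
of $h(\beta(x),v)$ with a large power of $Q'$.

Let $z\in X(R)$. If $p\in\rad R$, then $c\in R^*$ and $z=\Psi(z/c,0)$. If $R$ is
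semilocal, we may assume as before that it is a domain. Choose $u\in R^N$
congruent to $z$ modulo $p$ and to $0$ modulo each maximal ideal not containing
$p$. Then $Q'(u)\in R^*$ and $\beta(u)\equiv z$ modulo $p$. By
Theorem~\ref{thm:connect}, $z=\Psi(u,v)$ for some $v$ with $f(u,v)\in R^*$. Thus
the extension defined by $\Psi$ is generic for both classes.
\end{proof}

Known answers to Noether's problem over fields now give results in mixed
characteristic. Let $G$ be abelian of exponent $2^em$ with $m$ odd. Saltman
proved \cite[Theorem~4.12]{S3} that, for an infinite field $\kappa$, the field
$\kappa(G)$ is retract rational if and only if $\kappa$ has characteristic $2$ or
$\kappa(\zeta_{2^e})/\kappa$ is cyclic. Here $\zeta_n$ is a primitive $n$th root
of one.

\begin{corollary}\label{cor:abelian}
Let $G$ be abelian as above, and let $K$ have characteristic $0$. The conditions
of Theorem~\ref{thm:main} hold if and only if $K(\zeta_{2^e})/K$ is cyclic. In
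particular, $G$ has an extension over $\Z$ generic for all semilocal rings if and
only if it has no element of order $8$.

If $G$ is an abelian $p$ group with no element of order $8$, then $G$ Galois
extensions lift from $R/I$ to $R$ for every ring $R$ with $1+pR\subset R^*$ and
every ideal $I$.
\end{corollary}

\begin{proof}
In positive characteristic cyclotomic extensions are cyclic, so $\kappa(G)$ is
retract rational. For finite $\kappa$, apply Saltman's theorem to $\kappa(t)$ and
use Lemma~\ref{lem:normal}(c). For a residue field of characteristic $0$, the
Galois group of $\kappa(\zeta_{2^e})/\kappa$ is a subquotient of that of
$K(\zeta_{2^e})/K$. So only the condition on $K$ remains. For $K=\Q$ it says
$e\le2$. The last statement is Theorem~\ref{thm:pgroup} with $\Lambda=\Z$.
\end{proof}

The group of order $p$ gives the generic extension and lifting results of
\cite[Theorem~2.7 and Corollary~2.8]{S4}. A cyclic group of odd order $p^n$ with
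$I=pR$ gives the theorem of \cite{S5} quoted in the introduction. We end with
some nonabelian examples.

\begin{corollary}
The conditions of Theorem~\ref{thm:main}, and for $p$ groups those of
Theorem~\ref{thm:pgroup}, hold in the following cases.
\begin{enumerate}
\item[(a)] $\Lambda=\Z$ and $G$ is a subgroup of $S_5$, for instance $A_5$.
\item[(b)] $\Lambda=\Z$ and $G$ is nonabelian of order $16$, but not generalized
quaternion.
\item[(c)] $\Lambda=\Z[\zeta_p]$ and $G$ is nonabelian of order $p^3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $\kappa(x_1,\ldots,x_5)^G$ is rational over every field $\kappa$
\cite{KW}, the case of $A_5$ being due to Maeda \cite{M}. The invariant fields of
two faithful linear representations are stably isomorphic, so $\kappa(G)$ is
stably rational and hence retract rational. In (b), $\kappa(G)$ is rational over
every field \cite{K1}. In (c), it is rational over every field containing a
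primitive $p$th root of one \cite{K2}, and characteristic $p$ is covered by
Lemma~\ref{lem:normal}.
\end{proof}

\appendix

\section*{Appendix}

This appendix contains the commutative algebra used above. The first three facts
are standard, and we prove the fourth.

\medskip\noindent
\textbf{(A1)} Points of $X(R/I)$ and $X(R/I')$ which agree modulo $I+I'$ come
from a point of $X(R/(I\cap I'))$. This holds because $R/(I\cap I')$ is the fiber
product of $R/I$ and $R/I'$ over $R/(I+I')$.

\medskip\noindent
\textbf{(A2)} Since $X$ is smooth and affine, a point of $X(R/I)$ lifts to
$X(R')$ for some \'etale $R$ algebra $R'$ with $R'/IR'=R/I$
\cite[Tag~07M7]{St}.

\medskip\noindent
\textbf{(A3)} Let $A\to E$ be a flat local map of noetherian local rings, and let
$\fm$ be the maximal ideal of $A$. An element of $E$ which is a nonzerodivisor on
$E/\fm E$ is a nonzerodivisor on $E$ \cite[Tag~00MF]{St}. If the map factors as
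$A\to P\to E$ through local maps of noetherian local rings, and
$P/\fm P\to E/\fm E$ is flat, then $P\to E$ is flat \cite[Tag~00MP]{St}. In the
text these are applied after localizing at the maximal ideals of $E$.

\medskip\noindent
\textbf{(A4)} \emph{Let $A$ be noetherian and $J\subset\rad A$ an ideal. Let $C$
be a localization of a finitely generated $A$ algebra, with $JC\subset\rad C$.
Suppose $\bar C=C/JC$ is finite over $A$ and is generated as an $A$ algebra by an
element $\bar c$. Then $\bar c$ has a lift $c\in C$ such that $t\mapsto c$
defines a surjection $(1+JA[t])^{-1}A[t]\to C$.}

\begin{proof}
Write $C$ as a localization of a finitely generated algebra $C_1$. After
inverting finitely many elements of the multiplicative set, we may assume that
$C_1\to\bar C$ is onto with kernel $JC_1$. Then $C=(1+JC_1)^{-1}C_1$. The
quasi-finite locus of $C_1$ over $A$ is open and contains $\Spec\bar C$. So after
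inverting an element of $1+JC_1$ we may assume that $C_1$ is quasi-finite. By
Zariski's main theorem, $\Spec C_1$ is open in $\Spec C_0$ for some finite $A$
algebra $C_0$.

Now $\Spec\bar C$ is open in $\Spec C_0/JC_0$, and it is closed because it is
finite over $A$. Thus $C_0/JC_0=\bar C\times C'$. Choose $b,e\in C_0$ lifting
$(\bar c,1)$ and $(1,0)$. They generate the unit ideal, since
$JC_0\subset\rad C_0$. The resulting morphism
$(b:e):\Spec C_0\to\mathbb{P}^1_A$ is finite, because its source is finite and
its target is separated over $A$. Hence $C_2=C_0[1/e]$ is finite over $A[t]$, by
way of $t\mapsto c=b/e$.

We have $C_2/JC_2=\bar C$, and $c$ maps to $\bar c$. Also
$(1+JC_2)^{-1}C_2=C$, since both sides are the direct limit of the rings of
functions on the open neighborhoods of $\Spec\bar C$ in $\Spec C_0$. The ring
$(1+JA[t])^{-1}C_2$ is finite over $(1+JA[t])^{-1}A[t]$, so its radical contains
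$J$, and it is therefore already equal to $C$. Thus
$(1+JA[t])^{-1}A[t]\to C$ is finite and is onto modulo $J$. By Nakayama's lemma
it is onto.
\end{proof}

\end{document}
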